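\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{question}[teo]{Question}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DT}{DT}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\II}{\mathscr I}
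\newcommand{\OO}{\mathscr O}
\newcommand{\hA}{\widehat{\mathbb A}}

\title[Local contributions of singular curves]{Local contributions of singular curves to Donaldson--Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth curve $C$ in a smooth threefold, Ricolfi proved that the Behrend weighted Euler characteristic of $Q^n_C=\Quot_n(\II_C)$ is $(-1)^n\chi(Q^n_C)$. We show that the weight depends only on the quotient sheaf, and that the same weight governs versal families of Cohen--Macaulay curves. We then extend the formula to every curve whose singular points are planar, or of multiplicity at most $3$, or complete intersections of multiplicity at most $4$. Both bounds are optimal. We also prove the Behrend function identity proposed by Ricolfi for Hilbert schemes of curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
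\tableofcontents

\section{Introduction}

Let $C$ be a Cohen--Macaulay curve in a smooth quasi-projective threefold $Y$, and let $Q^n_C=\Quot_n(\II_C)$ parametrize the length $n$ quotients of its ideal sheaf. Write $\tilde\chi(X)=\chi(X,\nu_X)$, where $\nu_X$ is the Behrend function \cite{Beh}. Building on the case of $\Hilb^nY$ treated in \cite{BF}, Ricolfi \cite[Thm.~4.1]{Ric} proved that
\begin{equation}\label{ricolfi}
\tilde\chi(Q^n_C)=(-1)^n\chi(Q^n_C)
\end{equation}
when $C$ is \emph{smooth}. This formula has since been refined motivically, still for smooth curves \cite{DR}, and it has an analogue for locally free sheaves \cite{BR}. It holds only on average, as the Behrend function of $\Hilb^n\mathbb A^3$ is not constant \cite{JKS}.

Less is known about singular curves. On a projective Calabi--Yau threefold, Beentjes and Ricolfi \cite{BR} relate their Donaldson--Thomas contributions to their stable pair contributions, without comparing either to an Euler characteristic. Bryan and Kool \cite[Conj.~21, Rem.~22]{BK} conjectured such a comparison when $C_{\mathrm{red}}$ has locally toric singularities, and observed that it holds for torus-fixed curves in toric Calabi--Yau threefolds. The proofs of these sign formulas use a torus action on a local model, which a singular curve need not have.

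\subsection{Main result}
Formula \eqref{ricolfi} is false as it stands for a curve with one node. In that case $Q^1_C$ is the blow-up of $Y$ along $C$. It has an ordinary double point $xy=zu$, where the Behrend function is $-2$. The singularity disappears if the curve is allowed to move, because the total space $xy=zu+t$ is smooth. This suggests working in versal families.

Let $\nu(T)$ be the value at $T$ of the Behrend function of the stack of $0$-dimensional sheaves on $Y$. Define a constructible function on $Q^n_C$ by
\[
\mu(\II_C\twoheadrightarrow T)=(-1)^n\nu(T).
\]
The next statement uses \emph{$n$-versal} families (Definition \ref{versal}). A locally versal family of reduced curves is $n$-versal for every $n$. In particular, so is a single smooth curve.

\begin{main}\label{A}
Let $\mathcal C\subset Y\times B$ be a flat family of Cohen--Macaulay curves over a smooth variety, and let $\mathcal Q^n\to B$ be the relative Quot scheme of length $n$ quotients of $\II_{\mathcal C}$. If the family is $n$-versal at a fibre $C$, then
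\[
\nu_{\mathcal Q^n}\big|_{Q^n_C}=(-1)^{\dim B}\mu .
\]
In particular, $\nu_{Q^n_C}=\mu$ when $C$ is smooth.
\end{main}

Thus \eqref{ricolfi} is the multiplicity one case of our main result.

\begin{main}\label{B}
Let $Y$ be a smooth quasi-projective threefold and $C\subset Y$ a Cohen--Macaulay curve, not necessarily reduced or proper. Suppose that at each of its points $C$ is
\begin{enumerate}
\item[(i)] planar, of any multiplicity, or
\item[(ii)] of multiplicity at most $3$, or
\item[(iii)] a local complete intersection of multiplicity at most $4$.
\end{enumerate}
Then
\begin{equation}\label{formula}
\chi(Q^n_C,\mu)=(-1)^n\chi(Q^n_C)\qquad\text{for all }n\geq0.
\end{equation}
Neither bound can be raised: \eqref{formula} fails for a reduced curve in $\mathbb A^3$ whose only singular point has multiplicity $4$, and for a reduced complete intersection whose only singular point has multiplicity $5$.
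\end{main}

Integrating over the base gives a statement about intrinsic Behrend functions alone. For every locally versal family of reduced curves with singularities of types (i)--(iii),
\[
\tilde\chi(\mathcal Q^n)=(-1)^{n+\dim B}\chi(\mathcal Q^n).
\]

To prove Theorem \ref{B}, we use wall-crossing to replace quotients of $\II_C$ by quotients of the canonical module. We show that $\nu$ is invariant under a form of linkage, and that in cases (i)--(iii) every such quotient is linked to a graded module with $\nu=1$. The curve itself needs no symmetry.

\subsection{Applications}
Let $Y$ be projective. Let $\mathcal I$ be the Hilbert scheme of curves containing the point $[C]$, and let $I$ be the one containing $Q^n_C$. For smooth $C$, we prove in \S\ref{sec:app} that $I$ is formally the product of $\mathcal I$ and $Q^n_C$ at every point of $Q^n_C$. Hence
\begin{equation}\label{product}
\nu_I\big|_{Q^n_C}=\nu_{\mathcal I}([C])\cdot\nu_{Q^n_C}.
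\end{equation}
This was proposed for Calabi--Yau threefolds at the end of \cite{Ric}, and its integrated form was proved in \cite{Ric2}. We also show that the local invariant $\DT_{n,C}=\chi(Q^n_C,\nu_I)$ is a signed Euler characteristic for the curves of Theorem \ref{B} that move freely enough in a Calabi--Yau threefold.

\begin{conventions}
We work over $\CC$. A curve is \emph{planar} at a point if its embedding dimension there is at most $2$. We write $\ell$ for length, $\hA^k$ for formal affine space, and $T^*=\Hom_\CC(T,\CC)$. We use the following facts from \cite{Beh}. The Behrend function is multiplicative on products, and it changes by $(-1)^k$ under smooth pullback of relative dimension $k$. By Artin approximation, it therefore depends only on the completed local ring. On the critical locus of a function on a smooth variety $U$, it equals $(-1)^{\dim U}(1-\chi(\mathrm{MF}))$, where $\mathrm{MF}$ is the Milnor fibre. We also use that the integral of a torus-invariant constructible function equals its integral over the fixed locus.
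\end{conventions}

\section{The local model}

Let $S=\CC[[x,y,z]]$, with maximal ideal $\mm$, and let $R=\CC[[z]]$.

\subsection{Modules of finite length}
The scheme of commuting triples of $n\times n$ matrices is the critical locus of
\[
W(A_1,A_2,A_3)=\tr A_1[A_2,A_3].
\]
Its quotient by $\mathrm{GL}_n$ is the stack of length $n$ sheaves on $\mathbb A^3$. So for an $S$-module $T$ of length $n$ we have
\[
\nu(T)=1-\chi(\mathrm{MF}_{W,T}).
\]
Transposing matrices shows that $\nu(T^*)=\nu(T)$.

On any smooth threefold, $\Quot_n(\OO^{\oplus k})$ is smooth of relative dimension $kn$ over the stack of $0$-dimensional sheaves. Therefore
\begin{equation}\label{free}
\nu_{\Quot_n(\OO^{\oplus k})}(\OO^{\oplus k}\twoheadrightarrow T)=(-1)^{kn}\nu(T).
\end{equation}
The formal neighbourhood of this point is a product over $p\in\Supp T$ of deformation spaces of quotients of $\widehat\OO_p^{\oplus k}$. It follows that $\nu(T)=\prod_p\nu(T_p)$, and that each factor may be computed in any formal coordinates.

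For cyclic modules, the method of the next lemma is in Jiang's paper \cite{Jia}. See also \cite{MT} for a related result on local K3 surfaces.

\begin{lemma}\label{graded}
Let $T$ be an $S$-module of finite length, with a $\mathbb Z$-grading for which $x,y,z$ are homogeneous of degrees $w_1,w_2,w_3$. Put $m=w_1+w_2+w_3$.
\begin{enumerate}
\item[(a)] If $m=1$, then $\nu(T)=1$. In particular $\nu(T)=1$ if $T$ is killed by an element of $\mm\setminus\mm^2$.
\item[(b)] If $m=6$, then $\nu(T)\equiv(-1)^r\pmod 3$, where $r$ is the rank of the Hessian of $W$ at $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\ell(T)\geq2$, so that $W\neq0$. Let $g_\lambda$ act by $\lambda^k$ on the degree $k$ part of $T$. The linear action $A_i\mapsto\lambda^{w_i}g_\lambda^{-1}A_ig_\lambda$ fixes the triple defining $T$ and multiplies $W$ by $\lambda^m$. The unit circle preserves balls centred at this triple, so $\lambda=e^{2\pi i/m}$ acts as the monodromy $h$ of the Milnor fibre. Hence $\chi(\mathrm{MF})=\Lambda(h^m)$, where $\Lambda$ is the Lefschetz number.

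A'Campo's theorem \cite{AC} says that $\Lambda(h)=0$ at a critical point. This gives the first claim of (a). For the second, choose coordinates with $yT=0$, place $T$ in degree $0$, and take $(w_1,w_2,w_3)=(0,1,0)$.

For (b), we have $\Lambda(h^6)\equiv\Lambda(h^2)\pmod3$, since $\tr M^3\equiv\tr M$ for integer matrices $M$. By Denef and Loeser \cite{DL}, $\Lambda(h^2)$ is the Euler characteristic of the space of $2$-jets $\gamma(\tau)$ centred at $T$ with $W(\gamma(\tau))\equiv\tau^2 \pmod{\tau^3}$. This space is the product of an affine space and the quadric $u_1^2+\dots+u_r^2=1$. So $\Lambda(h^2)=1-(-1)^r$.
\end{proof}

\subsection{Linkage}\label{sec:link}
Let $O=S/\mathfrak a$ be Cohen--Macaulay of dimension one. By the Hilbert--Burch theorem there is a resolution
\begin{equation}\label{HB}
0\to S^t\xrightarrow{\ \phi\ }S^{t+1}\to\mathfrak a\to0,
\end{equation}
and $\mathfrak a$ is generated by the maximal minors of $\phi$. The canonical module of $O$ is $\omega=\coker\phi^\top$. Let $A$ be a local Artinian $\CC$-algebra. Any lift $\phi_A$ of $\phi$ to $S\otimes A$ lifts the Hilbert--Burch complex and its dual. It therefore defines $A$-flat deformations $O_A$ and $\omega_A$, and $\omega_A$ is an $O_A$-module.

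Call an element of the total ring of fractions of $O$ \emph{regular} if it is invertible in that ring. A \emph{fractional ideal} is a finitely generated $O$-submodule of that ring containing a regular element. By local duality, quotients $N=\omega/K$ of finite length correspond bijectively to fractional ideals $F\supset O$, with
\begin{equation}\label{duality}
F=\Hom_O(K,\omega),\qquad K=\Hom_O(F,\omega),\qquad F/O\cong N^*.
\end{equation}
Moreover $\Ext^1_O(K,\omega)=0$, because $K$ is maximal Cohen--Macaulay.

The following proposition is a local counterpart of the fact that the Behrend function of a stable pair does not depend on its section \cite[Thm.~4]{PT}, \cite[Thm.~3.1]{Bri}. For complete intersections it is close to Buchweitz's comparison of the deformations of linked algebras \cite{Buc}.

\begin{prop}\label{link}
For a fractional ideal $F$, the integer $\nu(F/Os)$ is independent of the regular element $s\in F$. Equivalently, if $K,K'\subset\omega$ are isomorphic submodules of finite colength, then $\nu(\omega/K)=\nu(\omega/K')$.
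\end{prop}

\begin{proof}
The two statements are equivalent by \eqref{duality}. Let $N=\omega/K$ and $N'=\omega/K'$ have lengths $n$ and $n'$, and fix an isomorphism $u\colon K\to K'$. Let $V$ be the space of $(t+1)\times t$ matrices of polynomials of degree at most $\max(n,n')$.

\emph{Step 1: Moving the curve.}
Let $P(A)$ be the set of pairs $(\phi_A,K_A)$, where $\phi_A\in\phi+V\otimes\mm_A$ and $\omega_A/K_A$ is an $A$-flat quotient lifting $N$. Let $\widehat Q$ be the formal neighbourhood of $S^t\twoheadrightarrow N$ in $\Quot_n(\OO^{\oplus t})$. Then $P\subset\widehat V\times\widehat Q$ is defined by the vanishing of the $t+1$ columns of $\phi_A^\top$ in the universal quotient. These are $(t+1)n$ equations. Their derivative along $V$ is the natural map $V\to N^{t+1}$, which is onto because $\mm^nN=0$. Hence
\begin{equation}\label{P}
P\cong\widehat Q\times\hA^{\dim V-(t+1)n}.
\end{equation}
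Define $P'$ in the same way from $K'$.

\emph{Step 2: A common cover.}
Let $D(A)$ consist of a point $(\phi_A,K_A)$ of $P$, a point $(\phi_A,K'_A)$ of $P'$ with the same matrix, and an isomorphism $u_A\colon K_A\to K'_A$ lifting $u$, taken up to multiplication by $1+\mm_AO_A$. Any map $K_A\to\omega_A$ lifting $u$ is injective with flat cokernel. So a point of $D$ is the same as a point of $P$ together with such a map, up to $1+\mm_AO_A$.

By flatness and the vanishing of $\Ext^1_O(K,\omega)$, maps $K_A\to\omega_A$ lift along every extension of $A$ with one-dimensional kernel, and the lifts form a torsor under $\Hom_O(K,\omega)$. By \eqref{duality} applied to $K'$, we can write
\[
\Hom_O(K,\omega)=Ou\oplus\CC f_1\oplus\dots\oplus\CC f_{n'},\qquad Ou\cong O.
\]
Choose lifts $\tilde u,\tilde f_i$ of these maps over the formal scheme $P$. By induction on $\ell(A)$, every lift of $u$ over an $A$-point of $P$ is uniquely of the form
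\[
g\cdot\Bigl(\tilde u+\sum_i\tau_i\tilde f_i\Bigr),\qquad g\in1+\mm_AO_A,\quad\tau_i\in\mm_A .
\]
Thus $D\cong P\times\hA^{n'}$. By symmetry, $D\cong P'\times\hA^{n}$.

By \eqref{free} and \eqref{P}, the first description gives $D$ the Behrend value $(-1)^{\dim V+n+n'}\nu(N)$. The second gives $(-1)^{\dim V+n+n'}\nu(N')$.
\end{proof}

\section{Families of curves and Quot schemes}

\subsection{Versal families}
Let $N_C=\mathscr Hom(\II_C,\OO_C)$ be the normal sheaf. For a quotient $T$ of $\II_C$ of finite length, consider
\begin{equation}\label{KS}
\bigoplus_{p\in\Supp T}N_{C,p}\longrightarrow\bigoplus_{p\in\Supp T}\Ext^1(\II_{C,p},\II_{C,p})\longrightarrow\Ext^1(\II_C,T).
\end{equation}
The first map is onto because every perturbation of a Hilbert--Burch matrix deforms the ideal. The second is onto because $\II_{C,p}$ has projective dimension at most one.

\begin{defin}\label{versal}
A flat family $\mathcal C\subset Y\times B$ over a smooth variety is \emph{$n$-versal} at $C=\mathcal C_b$ if the following holds for every $T\in Q^n_C$. Under \eqref{KS}, the space $\Ext^1(\II_C,T)$ is spanned by the images of $T_bB$ and of the germs of vector fields on $Y$ at the points of $\Supp T$.
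\end{defin}

A family of reduced curves is \emph{locally versal} if, for each $b$, the space $T_bB$ surjects onto $\bigoplus_p\coker(T_{Y,p}\to N_{C,p})$, where $T_Y$ is the tangent sheaf. Such a family is $n$-versal for all $n$. The cokernels vanish at smooth points of $C$, so a smooth curve is locally versal over a point.

\begin{proof}[Proof of Theorem \ref{A}]
Fix $T\in Q^n_C$ and put $\Sigma=\prod_{p\in\Supp T}\widehat\OO_{Y,p}$. Choose a resolution \eqref{HB} of $\II_C\otimes\Sigma$, adding identity blocks so that $t$ is the same at all points. By flatness, $\phi$ lifts to a presentation matrix $\phi_B$ of $\II_{\mathcal C}$ over the formal neighbourhood $\widehat B$ of $b$.

Let $\widehat Q$ be the formal neighbourhood of $\Sigma^{t+1}\twoheadrightarrow T$ in $\Quot_n(\OO_Y^{\oplus t+1})$. The formal neighbourhood $\widehat{\mathcal Q}$ of $T$ in $\mathcal Q^n$ is the subscheme of $\widehat B\times\widehat Q$ where the $t$ columns of $\phi_B$ vanish in the universal quotient.

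The space $\Ext^1(\II_C,T)$ is the quotient of $\Hom(\Sigma^t,T)=T^t$ by the images of the matrices $\alpha\phi$ with $\alpha\in\End(\Sigma^{t+1})$. Up to sign, \eqref{KS} sends $v\in T_bB$ to the class of $\partial_v\phi_B$, and a vector field $\xi$ to the class of $\xi(\phi)$. By versality there are finitely many $\xi_i$ and $\alpha_j$ such that the matrices $\partial_v\phi_B$, $\xi_i(\phi)$ and $\alpha_j\phi$ span $T^t$. Let $\hA^k$ have coordinates $\tau_i,\sigma_j$, and set
\[
\Phi=\Bigl(1+\sum_j\sigma_j\alpha_j\Bigr)\exp\Bigl(\sum_i\tau_i\xi_i\Bigr)(\phi_B).
\]
Let $D\subset\hA^k\times\widehat B\times\widehat Q$ be defined by the vanishing of the columns of $\Phi$ in the universal quotient.

The matrix $\Phi$ is obtained from $\phi_B$ by a semilinear automorphism of $\Sigma^{t+1}$ defined over $\hA^k$. This automorphism acts on deformations of the quotient, and so $D\cong\hA^k\times\widehat{\mathcal Q}$. On the other hand, the $tn$ equations of $D$ have independent differentials along $\hA^k\times\widehat B$. Hence
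\[
\hA^k\times\widehat{\mathcal Q}\cong\widehat Q\times\hA^{k+\dim B-tn}.
\]
By \eqref{free}, $\nu_{\mathcal Q^n}(T)=(-1)^{\dim B-tn+(t+1)n}\nu(T)=(-1)^{\dim B}\mu(T)$.
\end{proof}

\subsection{Comparing punctual Quot schemes}
For a finitely generated $S$-module $E$, let $\Quot_n(E)_0$ be the variety of its length $n$ quotients. For $w=1$ or $w=\nu$, viewed as a function of the quotient module, put
\[
\mathsf Z_w(E)=\sum_{n\geq0}\chi(\Quot_n(E)_0,w)\,q^n .
\]
Localization at monomial ideals and Lemma \ref{graded}(a) give $\mathsf Z_\nu(S)=\mathsf Z_1(S)=M(q)$, the MacMahon function.

\begin{prop}\label{wall}
In the notation of \S\ref{sec:link}, we have $\mathsf Z_w(\mathfrak a)=M(q)\,\mathsf Z_w(\omega)$ for $w=1$ and for $w=\nu$.
\end{prop}

The proof is the Hall algebra argument of \cite{Bri,ST,GK}, run at a single point.

\begin{proof}
Identify $S$ with the completed local ring of a smooth quintic threefold at a point $p$. Let $\mathcal M$ be the stack of $0$-dimensional sheaves on the quintic, and let $H$ be its motivic Hall algebra, completed with respect to length. In a product, the left factor records the subobject. The classes $[V\to\mathcal M]$ of varieties span the subalgebra $H_{\mathrm{reg}}$. We use two facts.
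\begin{itemize}
\item The rule $[V\to\mathcal M]\mapsto\chi(V,w)q^n$, for families of length $n$, defines a ring homomorphism $\int_w$ on $H_{\mathrm{reg}}$ sending the Lefschetz class $\mathbb L$ to $1$ \cite[\S5]{Bri2}.
\item Conjugation by $1_{\mathcal M}=[\mathrm{id}\colon\mathcal M\to\mathcal M]$ preserves $H_{\mathrm{reg}}$ and leaves $\int_w$ unchanged. Indeed, by Joyce's no-poles theorem it acts modulo $\mathbb L-1$ as the exponential of a Poisson bracket \cite[Thm.~6.3, Cor.~6.4]{Bri}. The map $\int_w$ kills brackets, since it is Poisson \cite[\S5]{Bri2} and the Euler form vanishes.
\end{itemize}
Let $1_p$ be the class of the sheaves supported at $p$. Then $1_{\mathcal M}$ is the product of $1_p$ and the class of the sheaves supported away from $p$. The latter commutes with all classes supported at $p$. So for such classes the second fact also holds with $1_p$ in place of $1_{\mathcal M}$.

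Let $\mathcal H_E\in H_{\mathrm{reg}}$ be the class of $\coprod_n\Quot_n(E)_0$. Let $\mathcal H^*_E$ be the class of the same space, mapping to $\mathcal M$ by the dual of the quotient. Factoring maps through their images shows that $\mathcal H_E*1_p$ is the class of pairs $(T,\,E\to T)$ with $T$ supported at $p$. Likewise $1_p*\mathcal H_E^*$ is the class of pairs $(T,\,E\to T^*)$.

The space $\Hom(\mathfrak a,T)$ is the kernel of the map $T^{t+1}\to T^t$ induced by $\phi$, and $\Hom(\omega,T^*)$ is the kernel of the dual map. So the dimension of the first exceeds that of the second by $\ell(T)$. Let $\theta$ be the automorphism of $H$ multiplying the length $n$ part by $\mathbb L^n$. Stratifying by the rank of the map, we obtain
\[
\mathcal H_{\mathfrak a}*1_p=\theta(1_p)*\theta(\mathcal H^*_\omega).
\]
Also $\theta(1_p)=\mathcal H_S*1_p$, because $\Hom(S,T)=T$. Therefore
\[
\mathcal H_{\mathfrak a}=\mathcal H_S*\bigl(1_p*\theta(\mathcal H_\omega^*)*1_p^{-1}\bigr).
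\]
Apply $\int_w$ and use $w(T^*)=w(T)$.
\end{proof}

\section{The weighted Euler characteristic}

This section proves Theorem \ref{B}. Its positive part comes from the following pointwise statement.

\begin{teo}\label{pointwise}
Let $O=S/\mathfrak a$ be a curve germ of type \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Then $\nu(N)=1$ for every quotient $N$ of $\omega$ of finite length.
\end{teo}

\subsection{Two reductions}
We apply Proposition \ref{link} with the following choice of regular element.

\begin{lemma}\label{section}
Suppose that $O$ is free of rank $d\geq2$ over $R$, and let $F$ be a fractional ideal. Let $i\geq0$ be the largest integer such that both $x$ and $y$ act on $F/z^iF$ as elements of $R$. After subtracting elements of $zR$ from $x$ and $y$, and possibly exchanging them, we have $(x,y)F\subset z^iF$, and $F$ has an $R$-basis $s,e_1,\dots,e_{d-1}$ with $s$ regular and $xs=z^ie_1$.
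\end{lemma}

\begin{proof}
The integer $i$ exists because $O\neq R$ acts faithfully on $F$. As $x$ and $y$ are nilpotent on $F/zF$, the two scalars may be taken in $zR$. Subtract them. Then $x=z^ix'$ and $y=z^iy'$ in $\End_R(F)$, and one of $x',y'$, say $x'$, is not a scalar modulo $z$. Choose $s\in F$ such that $s$ and $x's$ are independent modulo $z$. If $s_0\in F$ is regular, then so is $s+\lambda zs_0$ for general $\lambda\in\CC$. So we may take $s$ regular, and put $e_1=x's$.
\end{proof}

\begin{lemma}\label{three}
If $O$ is free over $R$ with basis $1,x,y$, then $\nu(F/O)=1$ for every fractional ideal $F\supset O$.
\end{lemma}

\begin{proof}
Choose $s,e_1,e_2$ as in Lemma \ref{section}. The module $Os$ is spanned over $R$ by $s$, $z^ie_1$ and $ys\in z^iF$. Hence, for some $b\geq i$,
\[
T=F/Os=(R/z^i)e_1\oplus(R/z^b)e_2,\qquad (x,y)T\subset z^iRe_2 .
\]
Subtracting elements of $z^iR\cap zR$ from $x$ and $y$, we arrange that both kill $e_2$ in $T$. They still map $e_1$ into $(R/z^b)e_2$. One of $xe_1,ye_1$ is an $R$-multiple of the other, say $ye_1=\alpha xe_1$. Then $y-\alpha x$ kills $T$, so $\nu(T)=1$ by Lemma \ref{graded}(a). Now apply Proposition \ref{link}.
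\end{proof}

In multiplicity four we change the curve as well as the regular element.

\begin{lemma}\label{four}
Let $N=S/J$ have finite length. If $J+(z)\supset(x,y)^2$, then $\nu(N)=1$.
\end{lemma}

\begin{proof}
The $R$-module $N$ is generated by $1,x,y$. We use induction on the least integer $a\geq0$ such that $z^aN$ is generated over $R$ by two elements. If $J\not\subset\mm^2$, we are done by Lemma \ref{graded}(a). This covers $a=0$. So assume $J\subset\mm^2$, in which case $1,x,y$ is a basis of $N/zN$.

Let $z^c$ generate the annihilator of $1$ in $R$. Then $R\cdot1$ is injective over $R/z^c$, hence a direct summand of $N$. Replacing $x,y$ by $R$-linear combinations of $1,x,y$, we may assume that
\begin{equation}\label{blocks}
N=(R/z^c)1\oplus(R/z^b)x\oplus(R/z^a)y,\qquad c\geq b\geq a\geq1.
\end{equation}
The new $x,y$ can be taken in $\mm$: if one of them is a unit, then its annihilator is $(z^c)$ and we may subtract its constant term.

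\emph{Step 1: The inductive step.}
Let $f,g,\rho\in J$ be such that $O=S/(f,g)$ is free over $R$ with basis $1,x,y,\rho$. Then $\omega\cong O$. By \eqref{blocks}, the ideal $K=JO$ has $R$-basis
\[
z^c,\quad z^bx,\quad z^ay,\quad \rho .
\]
We claim that either $\nu(N)=1$ or
\begin{equation}\label{div}
(x,y)K\subset z^aK.
\end{equation}
Suppose first that $x$ and $y$ act on $K/z^aK$ as scalars. The elements $x\cdot z^c$ and $y\cdot z^c$ have no component along the first basis vector. So the scalars are zero, and \eqref{div} holds.

Otherwise apply Lemma \ref{section} to $F=\Hom_O(K,\omega)\cong\Hom_R(K,R)$. We get $i<a$ and a regular $s$ such that $F/Os$ is a quotient of $R/z^i\oplus R^2$. Put $N'=(F/Os)^*$. This is a quotient of $O$ by \eqref{duality}, and it is isomorphic to $F/Os$ as an $R$-module. Thus $N'/zN'$ has length at most $3$. It is a proper quotient of the Gorenstein algebra $O/zO$, so it is killed by the socle $(x,y)^2$. Moreover $z^iN'$ is generated by two elements. By induction and Proposition \ref{link}, $\nu(N)=\nu(N')=1$. This proves the claim.

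\emph{Step 2: The remaining algebras are graded.}
We may now assume \eqref{div} for every choice of $f,g,\rho$. First choose them congruent to $x^2,y^2,xy$ modulo $z$. Applying \eqref{div} to $z^ay\in K$ and cancelling $z^a$ gives $xy,y^2\in J$.

The ideal $J$ also contains an element $h=x^2-\alpha-\beta x-\gamma y$ with $\alpha,\beta,\gamma\in zR$. Now choose $(f,g,\rho)=(xy,\,h-y^2,\,y^2)$. In the corresponding ring $O$ we have
\[
y\rho=yh=-\alpha y-\gamma\rho .
\]
By \eqref{div}, $z^a$ divides $\gamma$, and so $\gamma y\in J$. Comparing lengths with \eqref{blocks}, we find
\[
J=(x^2-\alpha-\beta x,\ xy,\ y^2,\ z^c,\ z^bx,\ z^ay).
\]
This ideal is homogeneous for the degrees $(0,1,0)$, so Lemma \ref{graded}(a) applies.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{pointwise}]
If $O$ is planar, use Lemma \ref{graded}(a). Otherwise $\mathfrak a\subset\mm^2$. For a general linear coordinate $z$, the ring $O$ is free over $R$ of rank equal to its multiplicity, and $1,x,y$ are independent in $O/zO$.

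In case (ii) they form a basis, and we conclude by Lemma \ref{three} and \eqref{duality}.

In case (iii) we have $N\cong O/K$ for an ideal $K$, and $O/zO$ is Gorenstein of length $4$ with socle $(x,y)^2$. By Proposition \ref{link} we may divide $K$ by a power of $z$ and assume $K\not\subset zO$. The image of $K$ in $O/zO$ then contains the socle, and Lemma \ref{four} applies.
\end{proof}

Now let $C\subset Y$ be any Cohen--Macaulay curve. The fibre of the cycle map $Q^n_C\to\Sym^nY$ over $\sum n_pp$ is, up to a bijective morphism, the product of the varieties $\Quot_{n_p}(\widehat\II_{C,p})_0$. Both weights $w=1$ and $w=\nu$ are multiplicative over the support. Hence
\begin{equation}\label{strat}
\chi(Q^n_C,w)=\int_{\sum n_pp\,\in\,\Sym^nY}\ \prod_p\chi\bigl(\Quot_{n_p}(\widehat\II_{C,p})_0,w\bigr)\,d\chi .
\end{equation}
Under the hypotheses of Theorem \ref{B}, Theorem \ref{pointwise} and Proposition \ref{wall} give
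\[
\mathsf Z_\nu(\widehat\II_{C,p})=\mathsf Z_1(\widehat\II_{C,p})
\]
at each $p\in C$. At points outside $C$, both series equal $M(q)$. So \eqref{strat} gives $\chi(Q^n_C,\nu)=\chi(Q^n_C)$, where $\nu$ is evaluated on the quotient. Multiplying by $(-1)^n$ proves \eqref{formula}.

\subsection{The bounds are optimal}
We first reduce the question to a single module. Localizing with respect to the units of the normalization is a standard device for compactified Jacobians; compare \cite{Bea}.

\begin{prop}\label{pole}
Let $C\subset Y$ be a reduced curve with a single singular point $p$, at which all branches are smooth. Let $\widetilde O$ be the normalization of $O=\widehat\OO_{C,p}$. If \eqref{formula} holds, then $\nu(\widetilde O/O)=1$.
\end{prop}

\begin{proof}
Suppose that $\mathsf Z_\nu(\widehat\II_{C,p})$ and $\mathsf Z_1(\widehat\II_{C,p})$ differ, first in degree $n$. Then the two integrands in \eqref{strat} differ exactly at the cycle $np$, contradicting \eqref{formula}. So the series agree, and $\mathsf Z_\nu(\omega)=\mathsf Z_1(\omega)$ by Proposition \ref{wall}.

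Choose $z$ to be a parameter on each of the $d$ branches, so that $\widetilde O=R^d$. Choose $c$ with $z^c\widetilde O\subset O$. Let $\mathcal A$ be the set of fractional ideals $F$ with $F\widetilde O=\widetilde O$. Each of them contains $z^c\widetilde OF=z^c\widetilde O$, so $\mathcal A$ is a constructible set of subspaces of $\widetilde O/z^c\widetilde O$. The function
\[
\delta(F)=\nu(F/z^cO)-1
\]
is constructible on $\mathcal A$. By Proposition \ref{link}, it depends only on the isomorphism class of $F$.

For $v\in\mathbb N^d$, write $z^v=(z^{v_1},\dots,z^{v_d})$ and $|v|=\sum v_k$. A fractional ideal containing $O$ is uniquely of the form $z^{-v}F$ with $F\in\mathcal A$ and $z^v\in F$. By \eqref{duality},
\[
0=\mathsf Z_\nu(\omega)-\mathsf Z_1(\omega)=\sum_{v\in\mathbb N^d}q^{|v|}\int_{\{F\in\mathcal A\,:\,z^v\in F\}}\delta(F)\,q^{\ell(\widetilde O/O)-\ell(\widetilde O/F)}\,d\chi .
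\]
Each integral is a Laurent polynomial that depends only on the numbers $\min(v_k,c)$. Its domain is all of $\mathcal A$ when every $v_k\geq c$. The terms with some $v_k<c$ sum to a rational function with a pole of order less than $d$ at $q=1$. Multiplying by $(1-q)^d$ and setting $q=1$, we get $\chi(\mathcal A,\delta)=0$.

The torus $(\CC^\times)^d\subset\widetilde O^\times$ acts on $\mathcal A$ by multiplication and preserves $\delta$. A fixed point is a direct sum of $R$-submodules of the $d$ factors, so it equals $\widetilde O$. Hence $\delta(\widetilde O)=0$.
\end{proof}

For $d=4$ or $5$, let $C_d\subset\mathbb A^3$ be the union of the $d$ smooth curves
\[
z\longmapsto(\zeta z^2,\ \zeta^{-1}z^3,\ z),\qquad\zeta^d=1 .
\]
They meet only at the origin, which has multiplicity $d$. The curve $C_5$ is the complete intersection $xy-z^5=x^3-y^2=0$, since it lies on that curve and both are finite and flat of degree $5$ over the $z$-line. By Proposition \ref{pole}, the next statement completes the proof of Theorem \ref{B}. It exhibits a failure of parity of the kind first found in \cite{GGGL} and exploited in \cite{JKS,Jia}.

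\begin{prop}
For the germ of $C_4$ or $C_5$ at the origin, $\nu(\widetilde O/O)\equiv-1\pmod3$.
\end{prop}

\begin{proof}
We have $\widetilde O=R[\zeta]/(\zeta^d-1)$ and $O=\bigoplus_{k=0}^{d-1}z^{h_k}\zeta^kR$, where $h_k=2k$ for $k\leq d-2$ and $h_{d-1}=3$. So $T=\widetilde O/O$ has the basis
\[
e_{j,k}=z^j\zeta^k,\qquad1\leq k\leq d-1,\quad0\leq j<h_k .
\]
Set $e_{j,k}=0$ for all other indices. On basis vectors,
\[
xe_{j,k}=e_{j+2,k+1},\qquad ye_{j,k}=e_{j+3,k-1},\qquad ze_{j,k}=e_{j+1,k}.
\]
Thus $T$ is $\mathbb Z^2$-graded, and the degrees of $x,y,z$ add up to $(6,0)$. By Lemma \ref{graded}(b), it suffices to show that the Hessian of $W$ at $T$ has odd rank.

Say that $(a,b,c)\in\End_\CC(T)^3$ has weight $m\in\mathbb Z^2$ if $a,b,c$ have degrees $\deg x-m$, $\deg y-m$, $\deg z-m$. The Hessian pairs weight $m$ with weight $(6,0)-m$. So its rank has the same parity as its rank on the space of weight $(3,0)$. An element of this space has the form
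\[
ae_{j,k}=a_{j,k}e_{j-1,k+1},\qquad be_{j,k}=b_{j,k}e_{j,k-1},\qquad ce_{j,k}=c_{j,k}e_{j-2,k},
\]
where a coefficient is declared zero unless its source and target are both basis vectors. The kernel of the Hessian is given by the linearized commutation relations
\[
[a,z]+[x,c]=[b,z]+[y,c]=[a,y]+[x,b]=0.
\]
On a basis vector $e_{j,k}$ these read
\begin{align}
a_{j+1,k}-a_{j,k}+c_{j,k}-c_{j+2,k+1}&=0&&\text{if }e_{j,k+1}\neq0,\label{E1}\\
b_{j+1,k}-b_{j,k}+c_{j,k}-c_{j+3,k-1}&=0&&\text{if }e_{j+1,k-1}\neq0,\label{E2}\\
a_{j+3,k-1}-a_{j,k}+b_{j,k}-b_{j+2,k+1}&=0&&\text{if }e_{j+2,k}\neq0.\label{E3}
\end{align}

The kernel contains $([x,g],[y,g],[z,g])$ for every $g$ of degree $(-3,0)$. If $ge_{j,k}=g_{j,k}e_{j-3,k}$, this triple has $c_{j,k}=g_{j,k}-g_{j+1,k}$. So these triples form a complement to the subspace
\[
U=\{c_{j,k}=0\text{ for all }j\geq3\}.
\]
Counting the coefficients of $a$, $b$ and $c$ gives $\dim U=4+5+2=11$ for $d=4$, and $\dim U=7+9+3=19$ for $d=5$. Both numbers are odd. It remains to show that \eqref{E1}--\eqref{E3} have no nonzero solution in $U$.

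We have $c_{2,1}=0$, as $h_1=2$. If $k\leq d-3$ and $c_{2,k}=0$, then \eqref{E1} for $0\leq j<h_k$ gives
\[
c_{2,k+1}=a_{1,k}=\dots=a_{h_k,k}=0 .
\]
So $a_{j,k}=0$ for $k\leq d-3$, and the only coefficient of $c$ that can survive is $v=c_{2,d-1}$. Take $j=0,1,2$ in \eqref{E1} with $k=d-2$, and in \eqref{E2} with $k=d-1$. This gives
\[
a_{1,d-2}=a_{2,d-2}=a_{3,d-2}=v,\qquad b_{0,d-1}=b_{1,d-1}=b_{2,d-1}=v.
\]
Now \eqref{E3} at $(j,k)=(0,d-1)$ says $2v=0$. Hence $a=c=0$ and $b_{j,d-1}=0$. For $2\leq k\leq d-2$, the coefficient $b_{j,k}$ occurs only when $j<h_{k-1}=h_k-2$. In that range \eqref{E3} gives $b_{j,k}=b_{j+2,k+1}$. So $b=0$, by descending induction on $k$.
\end{proof}

\begin{question}
Our results do not determine the intrinsic numbers $\tilde\chi(Q^n_C)$ for a fixed singular curve. Is there a closed formula for them when $C$ is nodal?
\end{question}

\section{Hilbert schemes and local contributions}\label{sec:app}

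Let $Y$ be a smooth projective threefold, and keep the notation $\mathcal I$ and $I$ of the Introduction. Let $\mathcal Q^n\to\mathcal I$ be the relative Quot scheme of the universal ideal sheaf. Taking kernels defines a morphism $\iota\colon\mathcal Q^n\to I$.

\begin{lemma}\label{etale}
The morphism $\iota$ is \'etale at every point of $Q^n_C$ in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ is smooth;
\item[(b)] $\omega_Y\cong\OO_Y$, the scheme $\mathcal I$ is smooth at $[C]$, and $H^0(N_C)\to\Ext^1(\II_C,T)$ is onto for all $T\in Q^n_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\II_C/\II_Z$. Since $C$ is Cohen--Macaulay, an infinitesimal deformation of $C$ is determined by its restriction to $Y\setminus\Supp T$. So $\iota$ is unramified at $T$.

For smoothness, let $A'\to A$ be an extension of local Artinian algebras with kernel $\CC\epsilon$. Let $C_A\subset Z_A$ be a deformation of $C\subset Z$, and let $Z'$ be a flat lift of $Z_A$. We need a flat lift $C'\subset Z'$ of $C_A$; the quotient $\II_{C'}/\II_{Z'}$ is then automatically flat.

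For any flat lift $C'$, the map $\II_{Z'}\to\OO_{C'}$ takes values in $\epsilon\OO_C$ and so defines $s\colon\II_Z\to\OO_C$. Changing $C'$ by a section of $N_C$ changes $s$, up to sign, by the restriction of that section. It is therefore enough to extend $s$ to $\II_C$.

In case (b), a lift $C'$ exists globally. The obstruction to extending $s$ lies in the kernel of $\Ext^1(T,\OO_C)\to\Ext^1(\II_C,\OO_C)$. Since $\Ext^1(T,\OO_Y)=0$, this kernel embeds in the kernel of
\[
\Ext^2(T,\II_C)\to\Ext^2(\II_C,\II_C).
\]
This map is Serre dual to $\Ext^1(\II_C,\II_C)\to\Ext^1(\II_C,T)$, which is onto by hypothesis. So the obstruction vanishes.

In case (a) we work locally. Lifts contained in $Z'$ are unique and therefore glue, and they clearly exist outside $C\cap\Supp T$. Near a point $p$ of this finite set, choose any flat lift $C'$. Then $s$ is a rational section of $N_C$, and we must show that it has no pole at $p$. Choose formal coordinates over $A'$ in which $C'$ is given by $x=y=0$.

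The module $\widehat\OO_{Z',p}$ is finite over $A'[[z]]$ and flat over $A'$, so it has a finite free resolution over $A'[[z]]$. Multiplication by $x$ therefore has a trace in $A'[[z]]$, compatible with localization. After inverting $z$, the module is free of rank one and $x$ acts as $-\epsilon s(x)$, where $s(x)\in\CC((z))$. Hence $s(x)\in\CC[[z]]$. The same applies to $s(y)$.
\end{proof}

\begin{teo}
Let $Y$ be a smooth projective threefold.
\begin{enumerate}
\item[(a)] If $C\subset Y$ is a smooth curve, the formal neighbourhood of $I$ at any $Z\in Q^n_C$ is the product of the formal neighbourhoods of $\mathcal I$ at $[C]$ and of $Q^n_C$ at $Z$. In particular \eqref{product} holds.
\item[(b)] If $C$ satisfies the hypotheses of Theorem \ref{B} and of Lemma \ref{etale}\textup{(b)}, then
\[
\DT_{n,C}=(-1)^n\,\nu_{\mathcal I}([C])\,\chi(Q^n_C).
\]
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{etale} we may replace $I$ by $\mathcal Q^n$. In (a), work over the formal neighbourhood of $[C]$ in $\mathcal I$. At each point of $C\cap\Supp(\II_C/\II_Z)$ there are formal coordinates in which the universal curve is $x=y=0$. Deformations of the quotient depend only on the completions of the ideal at the points of its support, so these coordinates give the product decomposition. In (b) the universal family is $n$-versal at $C$, and we combine Theorems \ref{A} and \ref{B}.
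\end{proof}

\begin{example}
Let $C$ be cut out on a smooth quintic threefold by two forms of degrees $d_1,d_2\geq n-1$. Every section of $N_C=\OO_C(d_1)\oplus\OO_C(d_2)$ comes from a perturbation of the forms, so $\mathcal I$ is smooth at $[C]$. By the Koszul resolution, $\Ext^1(\II_C,T)$ is a quotient of $T$. The map from $H^0(N_C)$ is onto, because $T$ is generated by the two forms and $\OO(d_i)$ separates subschemes of length at most $n$. Thus
\[
\DT_{n,C}=(-1)^{n+h^0(N_C)}\chi(Q^n_C)
\]
whenever the non-planar points of $C$ have multiplicity $4$. The curve may be reducible or non-reduced.
\end{example}

\end{document}
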